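# Unrestricted Clustered Level Planarity in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study drawings that are level planar and clustered planar at the same time. Their existence is NP-complete to decide if the cluster regions must be convex, or if the clusters must be connectable by $y$-monotone edges. Fink, Pfretzschner, Rutter, and Sieper introduced the variant without any restriction on the shapes, *unrestricted Clustered Level Planarity* (uCLP). They solved it for biconnected graphs with a single source and asked for its complexity in general.

We answer this question by showing that uCLP can be solved in polynomial time on all inputs, with no assumption on connectivity, sources, levels, or the cluster hierarchy. The main difficulty is that the levels restrict how connected components may be nested, while the clusters can force them to be nested. We express these restrictions by winding numbers and track them through the known reductions for Synchronized Planarity until only linear equations over $\mathbb F_2$ remain.

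## 1 Introduction

Constrained planarity problems ask for a crossing-free drawing that also displays some structure on the vertices. Two classical examples are Level Planarity, where the heights of the vertices are prescribed, and Clustered Planarity, where groups of vertices must be enclosed by regions. A layered software architecture that is divided into modules has both kinds of structure. Each of the two problems is solvable in polynomial time, and we ask whether the same holds for their conjunction.

**Level Planarity.** A *level graph* is a graph $G$ with a function $\ell\colon V(G)\to\mathbb Z$ that gives adjacent vertices different values. A crossing-free drawing is *level planar* if each vertex $v$ has $y$-coordinate $\ell(v)$ and all edges are strictly $y$-monotone. The existence of such a drawing can be tested in linear time [15].

**Clustered Planarity.** A *clustering* of $G$ is a laminar family $T$ of nonempty vertex sets, the *clusters*. This includes flat clusterings, which are partitions. A crossing-free drawing is *clustered planar* if each cluster can be given a closed disk that contains exactly its vertices, such that the disk boundaries are pairwise disjoint and each edge crosses each boundary at most once [10]. Fulek and Tóth [14] found the first polynomial-time test. Bläsius, Fink, and Rutter [3] gave a faster one by way of the problem Synchronized Planarity.

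**Clustered Level Planarity.** Forster and Bachmaier [13] combined the two notions and required convex regions. Angelini et al. [2] proved this variant NP-complete, and polynomial when all edges join consecutive levels. Fink, Pfretzschner, Rutter, and Sieper [11] introduced two further variants. The *monotone* variant requires that the clusters can be made connected by $y$-monotone edges. It is NP-complete, even for forests of constant-size trees, and fixed-parameter tractable in the vertex cover number plus the number of clusters [11, 12].

The *unrestricted* variant uCLP adds no requirement. Given $(G,\ell,T)$, it asks for one drawing that is both level planar and clustered planar. The authors of [11] solve it in cubic time for biconnected graphs with a single source, using an embedding representation for that class [7]. They ask whether non-biconnected graphs can be handled and, more generally, what the complexity of uCLP is. To our knowledge, both questions have remained open.

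**Contributions and Structure.** We show that uCLP is solvable in polynomial time (Theorem 16). The hardness of the other two variants is therefore caused entirely by their conditions on the shape of the clusters.

In Section 3 we model the clustering and the leveling separately and synchronize the two models at the vertices of $G$. This captures the rotation system, but not the nesting of components. We describe the admissible nestings by *marks*, which require certain winding numbers to vanish. In Section 4 we solve the resulting problem. Two properties make this possible: the 2-complex of our model is simply connected, and the vectors of winding numbers that occur in any one drawing are affinely independent.

Several tools come from earlier work. The cluster model is the cd-tree of Bläsius and Rutter [5], and the level model treats the levels as a path of clusters, as in strip planarity [1]. The operations in Section 4.1 are due to Carmesin [8], Fulek and Tóth [14], and Bläsius, Fink, and Rutter [3]. We reprove what we need about them, since we must preserve more than the existence of an embedding. Relative positions were expressed through a cycle basis and equations over $\mathbb F_2$ by Bläsius, Karrer, and Rutter [4], for special cases of simultaneous embedding. Our main technical contribution is the treatment of marks in Sections 4.2 and 4.3.

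## 2 Preliminaries

All drawings are crossing-free and piecewise linear. Two drawings in the plane, or on the sphere, are *equivalent* if an orientation-preserving homeomorphism maps one to the other. A plane drawing is determined up to equivalence by its rotation system, the outer face of each component, and, for any two components, the face of the first that contains the second. Homeomorphisms carry cluster regions along. Hence it suffices to find a clustered planar drawing that is equivalent to a level planar one.

Each edge has two *darts* $d$ and $\bar d$, one for each direction. A *$\{u,u'\}$-bridge* of a graph $H$ is an edge $uu'$, or a component of $H-\{u,u'\}$ together with its edges to $u$ and $u'$. We use two standard consequences of SPQR-trees [9].

**Proposition 1.** *Let $H$ be a connected planar loopless multigraph.*

*(a) Let $u$ be a vertex of degree $k\ge4$ that is not a cutvertex. In polynomial time one can find either a set $S$ of darts leaving $u$, with $2\le|S|\le k-2$, that is consecutive in every drawing of $H$, or a vertex $u'$ such that the $k$ edges at $u$ lie in $k$ different $\{u,u'\}$-bridges.*

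*(b) Let $H$ have maximum degree at most 3, and encode the rotation of each degree-3 vertex by a bit. The planar rotation systems are the solutions of a linear system over $\mathbb F_2$ that can be computed in polynomial time.*

In (a), the second outcome is the case in which the PQ-tree of all rotations at $u$ is a single P-node; see [6] and [3, Section 2]. In (b), the rotation of a cutvertex is free. Every other bit is determined by the flip of one R-node or one P-node with three edges, and these flips are independent.

An *interval* is a pair $J=[a,b]$ of levels with $a\le b$. The *range* $J_K$ of a component $K$ is the smallest interval containing its levels. A cycle *spans* $[a,b]$ if it has a vertex below $a$ and a vertex above $b$. The next lemma uses a familiar redrawing argument; see [12] for a similar one attributed to Brückner and Rutter.

**Lemma 2.** *A plane drawing $\Gamma$ of a level graph is equivalent to a level planar drawing if and only if this holds for each component, and every cycle that encloses another component $K$ spans $J_K$.*

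*Proof.* Necessity is clear. For sufficiency, we use induction on the number of components. Choose a component $K$ that encloses no other one, and let $F$ be the face of $\Gamma-K$ containing it. Take a level planar drawing equivalent to $\Gamma-K$. If $F$ is bounded, its boundary contains a cycle that enclosed $K$ in $\Gamma$ and thus spans $J_K$. So in all cases $F$ contains points at heights $a'$ and $b'$ that lie below and above $J_K$, respectively.

Consequently, $F$ contains a thin band $N$ that crosses the strip $a'\le y\le b'$ and divides it into a left and a right part. Fix the left part and translate the right part far to the right. Extend this map to the half-planes below and above the strip by maps $(x,y)\mapsto(h(x),y)$ with $h$ increasing. By the Schoenflies theorem, it then extends over $N$ to a homeomorphism of the plane.

This homeomorphism preserves heights outside $N$, so the drawing stays level planar. The image of $N$ contains a vertical segment across the strip. Inserting a narrow level planar drawing of $K$, equivalent to the one in $\Gamma$, along this segment gives a drawing equivalent to $\Gamma$. ∎

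**Preprocessing.** We multiply all levels by 3. To every vertex $v$ we attach two leaves on the levels $\ell(v)\pm1$, which belong to the same clusters as $v$. This does not change the answer: the leaves can be added to any level planar drawing, and up to equivalence their edges are too short to reach a cluster boundary. From now on, $G$ is the resulting graph. For each component $K$, we choose an edge at a lowest vertex and call it the *flag* of $K$. In every level planar drawing of $K$, the flag lies in the outer face.

**Cycles.** For each level $t$, choose a fundamental cycle basis of the subgraph induced by the levels at most $t$, and one of the subgraph induced by the levels at least $t$. Let $\mathcal C$ be the set of all these cycles, directed arbitrarily. Let $\mathcal C_J$ consist of those that do not span $J$. Then:

- Every cycle of $G$ that does not span $J$ is an integer combination of cycles in $\mathcal C_J$.
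- If $J$ is the *hull* of $J_1,\dots,J_s$, the smallest interval containing them, then $\mathcal C_J=\bigcup_i\mathcal C_{J_i}$.
- If $J$ contains all levels, then $\mathcal C_J=\mathcal C$.

## 3 From uCLP to Marked Systems

### 3.1 Systems and Potentials

A *system* $\mathcal S$ consists of loopless multigraphs without isolated vertices, the *atoms*, and a perfect matching on all their vertices, whose pairs are the *pipes*. Each pipe $\{u,v\}$ comes with a bijection between the darts leaving $u$ and those leaving $v$. We write $\varphi$ for these bijections and their inverses. The *degree* of the pipe is the common degree of $u$ and $v$.

An *embedding* of $\mathcal S$ draws each atom on its own oriented sphere, such that for each pipe $\{u,v\}$, the map $\varphi$ takes the rotation at $u$ to the reverse of the rotation at $v$. Atoms may be disconnected, and the relative positions of their components are part of the embedding. Whether an embedding exists is an instance of Synchronized Planarity, which can be decided in quadratic time [3].

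If we continue every dart $d$ by $\varphi(\bar d)$, the edges are glued into closed curves, the *wires*. The 2-complex $X(\mathcal S)$ has a vertex for each atom, an edge for each pipe, and a 2-cell for each wire, attached along the pipes that the wire traverses.

**Lemma 3.** *Let $X(\mathcal S)$ be simply connected, and let $h$ label the edges of the atoms with elements of an abelian group. Suppose that, for each pipe $\{u,v\}$, the jump $h(\varphi(d))-h(d)$ is the same for all darts $d$ leaving $u$. Then all jumps can be made zero by adding a constant to $h$ on each atom.*

*Proof.* The jumps form a 1-cochain on $X(\mathcal S)$. They sum to zero along each wire, so this cochain is a cocycle, and hence a coboundary. ∎

A *flow* assigns a vector $z(d)\in\mathbb Z^{\mathcal C}$ to each dart such that $z(\bar d)=-z(d)$, $z(\varphi(\bar d))=z(d)$, and the darts leaving each vertex sum to zero. Given a flow and an embedding, a *potential* assigns a *value* $p(d)\in\mathbb Z^{\mathcal C}$ to each dart such that

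1. $p(d)$ depends only on the face of the atom to the left of $d$,
2. $p(d)-p(\bar d)=z(d)$, and
3. $p(\varphi(\bar d))=p(d)$.

By the first condition, we may also speak of the value of a face.

**Lemma 4.** *If $X(\mathcal S)$ is simply connected, every embedding has a potential, which is unique up to an additive constant.*

*Proof.* On each atom, the first two conditions have a solution that is unique up to a constant, because $z$ is conserved at the vertices and the atom is drawn on a sphere. Consider a pipe $\{u,v\}$. Since the rotations are opposite and the flows match, $\Delta=p(\varphi(\bar d))-p(d)$ is the same for consecutive darts $d$ entering $u$, and thus for all of them. For the darts entering $v$, this difference is $-\Delta$. Now direct each wire, label each edge with the value of its forward dart, and apply Lemma 3. Uniqueness holds because $X(\mathcal S)$ is connected. ∎

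The *$J$-value* of a dart is the restriction of its value to $\mathcal C_J$. We write $x\equiv_J y$ if $x$ and $y$ have the same $J$-value. The *values on* an edge set $D$ are those of its darts. We call a nonempty set $D$ *coherent* if, in every embedding, these values form a connected graph when $p(d)$ is joined to $p(\bar d)$ for each dart $d$ of $D$. A single edge is coherent, and so is the edge set of a component of an atom.

**Definition 5.** A *marked system* is a system with a flow and a set of *marks* $(D,J)$, where $D$ is an edge set and $J$ is an interval, such that:

- **(M1)** $X(\mathcal S)$ is simply connected, and $\mathcal S$ has an embedding.
- **(M2)** In every embedding and for every $J$, the distinct $J$-values are affinely independent modulo 2.
- **(M3)** The edge set of every mark is coherent.

By (M2), the distinct $J$-values are also affinely independent over $\mathbb Q$. In particular, any four $J$-values from one embedding satisfy

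$$f_1+f_2=f_3+f_4\quad\Longrightarrow\quad\{f_1,f_2\}=\{f_3,f_4\}.\tag{1}$$

Let $o$ be a dart, which will represent the outer face. A *witness* of a mark $(D,J)$ is a dart $x$ of $D$ with $x\equiv_J o$. An embedding is *good for $o$* if every mark has a witness. It is *strict for $o$* if, for every $J$, any two darts with different values but equal $J$-values have the $J$-value of $o$. A marked system is *regular for $o$* if every embedding that is good for $o$ is also strict for $o$.

**Lemma 6.** *Let $(D,J)$ be a mark and $x$ any dart of $D$. The mark has a witness if and only if, after restriction to $\mathcal C_J$, the vector $p(x)-p(o)$ is a linear combination of the flows on $D$. This holds both over $\mathbb Q$ and over $\mathbb F_2$.*

*Proof.* By coherence, the condition says that the $J$-value of $o$ lies in the affine hull of the $J$-values on $D$. By (M2), this happens only if it is one of them. ∎

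### 3.2 The Reduction

We first add isolated *auxiliary edges*, which have no levels. One of them, $e_\infty$, lies outside all clusters. For each cluster, another one has one end directly in the cluster and the other directly in its parent, where we regard the set of all vertices as a new root cluster. Call the resulting graph $G^+$. Every clustered planar drawing of $G$ extends to $G^+$.

**Cluster atoms.** For each cluster $\mu$, including the root, take $G^+$ and contract each child cluster of $\mu$ to a vertex. Unless $\mu$ is the root, also contract everything outside $\mu$ to a vertex. Delete all loops. The result is the atom of $\mu$; the auxiliary edges ensure that it has no isolated vertices. The two contracted vertices that represent the two sides of a cluster boundary form a pipe.

**Level atoms.** For each component $K$ of $G$ and each level $t$ used by $K$, we create an atom. It consists of the vertices of $K$ on level $t$, a *south pole*, and a *north pole*. Each edge of $K$ that goes down (up) from a vertex on level $t$ joins this vertex to the south (north) pole. Each edge of $K$ that passes level $t$ joins the two poles, and so does one extra *boundary edge*. Each north pole forms a pipe with the next south pole of $K$. The lowest south pole and the highest north pole have degree 1 and also form a pipe.

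**Linking.** Each vertex of $G$ occurs in one cluster atom and in one level atom, and these two copies form a pipe. The two ends of each auxiliary edge form a pipe. All bijections match copies of the same edge.

An edge $vw$ of $G$ now gives one wire, which runs from $v$ to $w$ through cluster atoms and returns through level atoms. Direct the wire in this way. For $C\in\mathcal C$, its darts get flow $1$ if $C$ traverses $vw$ from $v$ to $w$, flow $-1$ if $C$ traverses it backwards, and flow $0$ otherwise. All other wires get zero flow. Flow is conserved, since every vertex of an atom represents a vertex or a cut of $G^+$.

Finally, for each component $K$ we create the mark $(\{e_K\},J_K)$, where $e_K$ is a copy of its flag. Let $o$ be a dart of $e_\infty$, and call the result $\mathcal S_0$. Its size is polynomial.

**Lemma 7.** *If $\mathcal S_0$ has no embedding, then $(G,\ell,T)$ is a no-instance. Otherwise, $\mathcal S_0$ is a marked system that is regular for $o$, and it has a good embedding for $o$ if and only if $(G,\ell,T)$ is a yes-instance.*

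*Proof.* **Embeddings.** Consider an embedding of $\mathcal S_0$. The pipes between cluster atoms form a tree. Remove small disks around their ends and glue the spheres along the holes. This gives a single sphere, on which the glued circles are cluster boundaries. Puncturing it next to $e_\infty$ yields a clustered planar drawing $\Gamma$ of $G^+$.

In a level atom, the boundary edge turns the rotations at the poles into left-to-right orders. On a level of original vertices, each vertex is adjacent to both poles, so the vertices and the passing edges lie side by side. On any other level, the vertices are leaves attached to the same pole. In both cases the atom can be drawn with monotone edges in a horizontal strip. Stacking the strips of $K$ and taking the mirror image gives a level planar drawing $\Gamma_K$ of $K$ with the same rotation system as in $\Gamma$.

Conversely, a solution of $(G,\ell,T)$ gives an embedding of $\mathcal S_0$, by cutting it along the cluster boundaries and cutting the mirror image of each component into strips. This proves the first claim.

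**(M1) and (M3).** In $X(\mathcal S_0)$, contract the tree of cluster atoms and, for each $K$, the path of its level atoms. The pipes that close auxiliary wires and boundary wires become loops, each bounding a 2-cell. The pipes of the vertices of $K$ become parallel edges, and each edge of $K$ gives a 2-cell between two of them. As $K$ is connected, the complex is simply connected. Condition (M3) holds because each mark has a single edge.

**Values.** Assign to each dart of a cluster atom the winding numbers of the cycles of $\mathcal C$ around the face of $\Gamma$ to its left. This satisfies the conditions of a potential on the cluster atoms, so it agrees with $p$ there once we set $p(o)=0$. No other values occur. Indeed, values are constant along directed wires, and the boundary wire of $K$ has the value of the flag, because the lowest level atom of $K$ is a tree.

**(M2).** Let $\mathcal F$ be the set of those bounded faces of the drawings $\Gamma_K$ that do not extend both below and above $J$. Their boundaries have the same integer span as $\mathcal C_J$. Indeed, each such boundary lies in the span of $\mathcal C_J$, and each cycle in $\mathcal C_J$ is, up to sign, the sum of the boundaries of the faces that it encloses in $\Gamma_K$.

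Regard the members of $\mathcal F$ as faces of the components of $\Gamma$ on the sphere. Up to an invertible integral affine map, the $J$-value of a point is then the vector indicating which members contain it. Any two members are disjoint, are nested, or together cover the sphere. After complementing those that contain $e_\infty$, the family is laminar. Distinct nonzero indicator vectors then have distinct innermost members, so they are linearly independent over $\mathbb F_2$. This proves (M2).

**Good embeddings.** An embedding is good for $o$ if and only if, for each $K$, the flag of $K$ lies outside every cycle of $\Gamma$ that does not span $J_K$. This holds if $\Gamma$ comes from a solution. Conversely, suppose that it holds. No cycle of $K$ spans $J_K$, so the flag lies in the outer face of $K$. Thus the drawing of $K$ in $\Gamma$ is equivalent to $\Gamma_K$. Moreover, every cycle that encloses $K$ spans $J_K$. By Lemma 2, the drawing of $G$ in $\Gamma$ is equivalent to a level planar one.

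**Regularity.** Take a good embedding and an equivalent level planar drawing of $G$. Let $F$ be a face whose $J$-value is not $0$. Then a cycle of $\mathcal C_J$ encloses $F$, so $F$ does not extend both below and above $J$. Hence the boundary of $F$ is an integer combination of cycles in $\mathcal C_J$. It winds once around $F$ and around no other face, so no other face has the $J$-value of $F$. The embedding is therefore strict. ∎

## 4 uCLP is in P

We now search for good embeddings of marked systems. We first simplify the pipes of degree at least 4. Whenever an atom becomes disconnected, the system decomposes into independent systems, and we distribute the marks among them. In the end, all large pipes belong to atoms in which a bundle of paths can be permuted freely. We then show that these permutations can be restricted until only binary choices remain.

We will often use *mirroring*. If all atoms of a system are reflected, the result is again an embedding, and its potential is $d\mapsto c-p(\bar d)$ for a constant $c$.

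### 4.1 Normalization

A modification of a system is *faithful* if every old dart has a designated copy, and every embedding of either system yields an embedding of the other in which each dart has the value of its copy and the same values occur. We transfer marks and the dart $o$ to the copies. Faithful modifications preserve (M2), (M3), regularity, and the existence of good embeddings.

**Join and split.** Let $\{u,v\}$ be a pipe between different atoms. To *join* the atoms, delete $u$ and $v$ and fuse the edges matched by $\varphi$. The remaining vertices of the two atoms are the two *sides* of the new atom. The inverse operation is a *split*. A join contracts an edge of $X(\mathcal S)$ that is not a loop, so both operations preserve simple connectivity.

An embedding before the join gives one after it, by gluing the two spheres, and the values do not change. The converse holds if every drawing of the new atom has a simple closed curve that separates the sides, crosses each fused edge once, and meets no other edge. So the join and the split are faithful in the following cases.

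1. *Both sides are connected, or one side is a tree.* Take the appropriate boundary curve of a thin neighborhood of one side.
2. *All edges are fused edges.* Start with small circles around the vertices of one side. While there are several curves, some face meets two of them, because the dual graph is connected and the two faces at an edge meet the same curve. Merge two curves by a band inside this face. Each edge is still crossed exactly once, and the two sides still get different colors when the regions between the curves are colored alternately.

**Stretch.** Let $\{u,v\}$ be a pipe of degree $k$, and let $S$ be a set of darts leaving $u$ with $2\le|S|\le k-2$. To *stretch along $S$*, replace $u$ by an edge $u_1u_2$, where $u_1$ receives $S$ and $u_2$ the other darts. Replace $v$ in the same way using $\varphi(S)$. The new pipes are $\{u_1,v_1\}$ and $\{u_2,v_2\}$, the two new edges are matched, and conservation determines their flow.

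In $X(\mathcal S)$, one edge is replaced by two parallel edges that bound a new 2-cell, so simple connectivity is preserved. The new embeddings correspond, with the same values, to the old embeddings in which $S$ is consecutive. Hence (M2), (M3), and regularity are inherited. The stretch is faithful if $S$ is always consecutive.

**Weights.** A *theta* is an atom that consists of $k\ge4$ internally disjoint paths of length at most 2 between two *poles*, where the poles form a pipe with each other. A pipe is *open* if it has degree at least 4 and does not join the poles of a theta. An open pipe of degree $k$ has *weight* $2(k-3)-1$ if both its ends are cutvertices of their components, and weight $k-3$ otherwise. All other pipes have weight 0.

**Lemma 8 (Normalization).** *Suppose that all atoms of a marked system are connected and that the maximum degree of an open pipe is $k\ge4$. In polynomial time we can apply faithful modifications that decrease the total weight, add $O(k)$ edges, and create no pipe of degree greater than $k$.*

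*Proof.* Let $\{u,v\}$ be an open pipe of degree $k$. Stretches, splits with connected sides, and subdivisions of edges do not turn other vertices into cutvertices. We distinguish three cases.

*Both $u$ and $v$ are cutvertices.* Let $A$ be the atom of $u$. Split off each component of $A-u$, and then do the same for $v$. Now $u$ and $v$ are the centers of two different stars with parallel edges, which we join; all edges are fused. Each new pipe has an end that is not a cutvertex, namely the end in the part that was split off. The new pipes created at $u$ number at least two and have total degree $k$, so their total weight is at most $k-4$. The same holds for $v$. The weight thus drops from $2k-7$ to at most $2k-8$.

Otherwise, we may assume that $u$ is not a cutvertex, and we apply Proposition 1(a).

*We obtain a set $S$.* Stretch along $S$. Neither $u_1$ nor $u_2$ is a cutvertex, so the weight drops from $k-3$ to at most $k-4$.

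*We obtain a vertex $u'$.* All $k$ bridges contain $u'$, since $u$ is not a cutvertex. Hence $u'$ has degree at least $k$. Its pipe is open, so its degree is exactly $k$. Thus every bridge has exactly one edge at $u$ and one at $u'$, and $u'$ is not a cutvertex. Split off the interior of each bridge that is not a single edge. This leaves $k$ paths of length at most 2 between $u$ and $u'$.

If $v=u'$, we have obtained a theta, and the pipe is no longer open. Otherwise $v$ lies in another atom, and we join along $\{u,v\}$; one side is a tree. This subdivides edges in the atom of $v$ and replaces $v$ by $u'$. Two pipes of weight $k-3$ are replaced by one of weight at most $2(k-3)-1$. ∎

### 4.2 Disconnected Atoms

Let $A$ be an atom of a marked system $\mathcal S$ with components $Y_1,\dots,Y_s$, where $s\ge2$. Make each $Y_i$ an atom of its own. The old complex arises from the new one by identifying $s$ vertices, and it is simply connected. Hence these vertices lie in different components of the new complex, and each component is simply connected.

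Thus $\mathcal S$ falls apart into systems $\mathcal S_1,\dots,\mathcal S_s$, where $\mathcal S_i$ contains $Y_i$. An embedding of $\mathcal S$ consists of arbitrary embeddings of the $\mathcal S_i$ and an arbitrary arrangement of the drawings of the $Y_i$ on one sphere. In particular, each $\mathcal S_i$ satisfies (M1) and (M2). Given such an embedding, let $y_{ij}$ be a dart of $Y_i$ whose left face in the drawing of $Y_i$ contains $Y_j$.

**Lemma 9.** *Suppose that a simple closed curve lies in a face of $A$ with value $g$ and separates $Y_i$ from $Y_j$. If $x\equiv_J y$ for darts $x$ of $\mathcal S_i$ and $y$ of $\mathcal S_j$, then their $J$-value is that of $g$. In particular, $x\equiv_J y_{ij}$ and $y\equiv_J y_{ji}$.*

*Proof.* Mirror the side of the curve that contains $Y_j$, together with the systems of all components on this side. The values $p(x)$ and $g$ still occur, and $\bar y$ gets the value $2g-p(y)$. On $\mathcal C_J$ we have $p(x)+(2g-p(y))=g+g$, so (1) applies. For the last statement, take a curve that runs closely along $Y_i$, or along $Y_j$. ∎

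A mark $(D,J)$ is *inside* $\mathcal S_j$ if all edges of $D$ belong to $\mathcal S_j$. It is *spread* if $D$ meets at least two of the systems. If there are marks inside $\mathcal S_j$, let $J_j$ be the hull of their intervals. Identifying $Y_i$ with its edge set, we give $\mathcal S_i$ the following marks:

- all marks inside $\mathcal S_i$;
- the mark $(Y_i,J_j)$ for each $j\ne i$ for which $J_j$ is defined;
- the mark $(D_i,J)$ for each spread mark $(D,J)$, where $D_i=(D\cap\mathcal S_i)\cup Y_i$.

So $\mathcal S_i$ has at most as many marks as $\mathcal S$. The marks of the first two kinds are coherent, and the next lemma treats the third kind. An arrangement is a *star with center $i$* if every other component shares a face of $A$ with $Y_i$.

**Lemma 10.** *Let $(D,J)$ be a spread mark. Then $D_i$ is coherent in $\mathcal S_i$. In every star with center $i$, each value on $D_i$ is a value on $D$.*

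*Proof.* First suppose that $D$ meets $\mathcal S_i$. Fix an embedding of $\mathcal S_i$ and a dart $a$ of $Y_i$, and place all other components in the face to the left of $a$. By Lemma 9, $p(a)$ is the only value that $\mathcal S_i$ shares with the other systems. As $D$ is coherent and has edges both in and outside $\mathcal S_i$, the values on $D\cap\mathcal S_i$ form a connected graph that contains $p(a)$. Since $a$ was arbitrary, every value on $Y_i$ is a value on $D\cap\mathcal S_i$, in every embedding of $\mathcal S_i$. Both claims follow.

Now suppose that $D$ does not meet $\mathcal S_i$. Then $D_i=Y_i$ is coherent. Let $\mathcal S_j$ be a system that $D$ meets. If two faces of $Y_i$ had different values, we could place $Y_j$ in one of them and all remaining components in the other. By Lemma 9, applied to a curve in each of these faces, $\mathcal S_j$ would share no value with the remaining systems. This contradicts the coherence of $D$. So $Y_i$ has only one value. In a star with center $i$, it is also a value on $Y_j$, and hence on $D$ by the first case. ∎

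**Lemma 11 (Decomposition).** *Let $o$ be a dart of $\mathcal S_r$, and put $o_r=o$.*

*(a) Let $o_j$ be a dart of $Y_j$ for each $j\ne r$. If every $\mathcal S_i$ has a good embedding for $o_i$, then $\mathcal S$ has a good embedding for $o$.*

*(b) If $\mathcal S$ is regular for $o$ and has a good embedding for $o$, then there are darts $o_j$ of $Y_j$, for $j\ne r$, such that every $\mathcal S_i$ is regular for $o_i$ and has a good embedding for $o_i$.*

*Proof.* (a) For $j\ne r$, let $a_j$ be a witness of the mark $(Y_r,J_j)$ of $\mathcal S_r$, or any dart of $Y_r$ if $J_j$ is undefined. Form a star with center $r$ in which the faces to the left of $a_j$ and $o_j$ are merged. Then $p(o_j)=p(a_j)$.

The marks inside $\mathcal S_r$ keep their witnesses. A mark $(D,J)$ inside $\mathcal S_j$, with $j\neq r$, has a dart $x$ with $x\equiv_J o_j\equiv_J a_j\equiv_J o$, since $J\subseteq J_j$. For a spread mark $(D,J)$, the mark $(D_r,J)$ has a witness, and by Lemma 10 its value also occurs on $D$.

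(b) Take a good embedding of $\mathcal S$ and put $o_j=y_{jr}$. We first show that its restrictions are good.

Consider $\mathcal S_j$ with $j\ne r$. A mark inside $\mathcal S_j$ has a dart $x\equiv_J o$, and $x\equiv_J o_j$ by Lemma 9. All other marks of $\mathcal S_j$ contain $Y_j$, so $o_j$ itself is a witness.

Next consider $\mathcal S_r$. The marks inside it keep their witnesses. If a mark $(D,J)$ of $\mathcal S$ has a witness in $\mathcal S_j$ with $j\ne r$, then $y_{rj}\equiv_J o$ by Lemma 9. Applying this to all marks inside $\mathcal S_j$ shows that $y_{rj}$ is a witness of $(Y_r,J_j)$. Likewise, a witness of a spread mark $(D,J)$ either lies in $D_r$ or yields the witness $y_{rj}$ of $(D_r,J)$.

For regularity, take any good embedding of $\mathcal S_i$ for $o_i$. Assemble it with good embeddings of the other systems as in (a). The result is good for $o$, and thus strict. So if two darts of $\mathcal S_i$ have different values and equal $J$-values, they have the $J$-value of $o$. If $i\ne r$, this is the $J$-value of $o_i$ by Lemma 9. ∎

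### 4.3 Thetas

Consider a theta with paths $P_1,\dots,P_k$ in a marked system.

**Lemma 12.** *The pipe between the poles matches the two end edges of each path with each other. The edges of the system can be partitioned into parts $\Pi_1,\dots,\Pi_k$ with $P_i\subseteq\Pi_i$, such that every other atom and every other pipe lies within one part.*

*Proof.* The pipe induces a permutation $\delta$ of the paths. In an embedding, $\delta$ preserves their cyclic order, so all its orbits have the same length $m$. Label the paths with elements of $\mathbb Z/m$ such that $h(\delta(P))=h(P)+1$, and label all edges outside the theta with $0$. Lemma 3 applies. The jump between the poles is $1$, and adding constants on atoms cannot change it. Hence $m=1$.

Now label $P_i$ with the integer $i$ and all other edges with $0$. Apply Lemma 3, choosing the constant $0$ on the theta. The new labels are constant on each other atom and agree across all pipes. As $X(\mathcal S)$ is connected, they define the required partition. ∎

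We call the faces of the theta its *gaps*. Let $z_i$ be the flow along $P_i$ from the first pole to the second, and let $\lambda_i$ and $\rho_i$ be the values of the gaps to its left and right. Then $\lambda_i-\rho_i=z_i$ and $\sum_i z_i=0$. The path $P_i$ is *$J$-null* if $z_i$ vanishes on $\mathcal C_J$.

By Lemma 12, we may change any embedding in two ways:

- We may reorder the paths arbitrarily. This shifts the values in each part by a constant.
- We may mirror all other atoms that lie in $\Pi_i$. This gives each dart $d$ of $\Pi_i$ the value $\lambda_i+\rho_i-p(\bar d)$ and changes no value outside $\Pi_i$.

**Lemma 13.** *Let $x\in\Pi_a$ and $y\in\Pi_b$ be darts with $a\ne b$ and $x\equiv_J y$. Then a gap at $P_a$ has the $J$-value of $x$. Moreover, one of the two arcs of the cyclic order strictly between $P_a$ and $P_b$ consists of $J$-null paths only. This arc may be empty.*

*Proof.* All values in this proof are restricted to $\mathcal C_J$. After mirroring $\Pi_a$, the values $\lambda_a+\rho_a-p(x)$ and $p(y)=p(x)$ both occur, and their sum is $\lambda_a+\rho_a$. By (1), $p(x)\in\{\lambda_a,\rho_a\}$. Symmetrically, a gap at $P_b$ has this value.

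If these two gaps coincide, then $P_a$ and $P_b$ are adjacent. Otherwise, they divide the paths into two arcs $Q$ and $R$, each of total flow zero. Suppose that $P_i\in Q$ and $P_j\in R$ are both not $J$-null. In the order $P_i,\ P_j,\ Q\setminus\{P_i\},\ R\setminus\{P_j\}$, there are gaps with values

$$g,\qquad g-z_i,\qquad g-z_i-z_j,\qquad g-z_j.$$

This contradicts (1). So $Q$ or $R$ consists of $J$-null paths, and each of them contains one of the two arcs strictly between $P_a$ and $P_b$. ∎

**Lemma 14 (Refinement).** *Given a dart $o$, one can compute in polynomial time a set $S$ of paths with $2\le|S|\le k-2$ and the following property. If the marked system is regular for $o$ and has a good embedding for $o$, then it has one in which $S$ is consecutive.*

*Proof.* Let $o\in\Pi_r$, and let $N_J$ be the set of $J$-null paths other than $P_r$. We use the first of the following cases that applies. This choice depends only on the flow, the marks, and the parts. For the proof, fix a good embedding and a witness for each mark.

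**Case 1: $z_c=0$ for some $c\ne r$.** Put $S=\{P_c,P_r\}$. Moving $P_c$ changes no value outside $\Pi_c$. So if no witness lies in $\Pi_c$, we simply move $P_c$ next to $P_r$.

Otherwise, let $J$ be the hull of the intervals of the marks whose witnesses lie in $\Pi_c$. Both gaps at $P_c$ have the same value. By Lemma 13, this value agrees with $p(o)$ for each of these intervals, and hence for $J$. Apply Lemma 13 again, to $o$ and a dart of $P_c$. It shows that we can move $P_c$ next to $P_r$ by passing only $J$-null paths. This changes no $J$-value, so all witnesses remain witnesses.

**Case 2: $1\le|N_J|\le k-2$ for some $J$.** Let $P_c\in N_J$. Since Case 1 does not apply, the two gaps at $P_c$ have different values, but they have equal $J$-values. By regularity the embedding is strict, so both gaps have the $J$-value of $o$. By Lemma 13, an arc of $J$-null paths leads from $P_c$ to $P_r$. Hence $N_J\cup\{P_r\}$ is consecutive. If $|N_J|\le k-3$, we take this set as $S$.

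If $|N_J|=k-2$, let $P_a$ be the only path outside $N_J\cup\{P_r\}$, and put $S=\{P_a,P_r\}$. If $P_a$ were not adjacent to $P_r$, both its neighbors would belong to $N_J$. Both gaps at $P_a$ would then have the $J$-value of $o$, although $P_a$ is not $J$-null.

**Case 3: Some mark $(D,J)$ has $N_J=\emptyset$ and $D\subseteq\Pi_a$ with $a\ne r$.** Apply Lemma 13 to $o$ and the witness of this mark. The resulting arc of $J$-null paths is empty, so $S=\{P_a,P_r\}$ is consecutive.

**Case 4: None of the above.** We show that reordering the paths preserves goodness, so that any two paths can serve as $S$. Consider a mark $(D,J)$. If $N_J\ne\emptyset$, then $|N_J|=k-1$. Since the flows sum to zero, all paths are $J$-null, and reordering changes no $J$-value. If $D\subseteq\Pi_r$, the mark is also unaffected.

In the remaining situation, $D$ has darts $x\in\Pi_a$ and $y\in\Pi_b$ with $a\ne b$. Let $U$ be the rational span of the flows on $D$. By coherence, $p(x)-p(y)\in U$ in every embedding. For $i\notin\{a,b\}$, moving $P_i$ from one arc between $P_a$ and $P_b$ to the other changes this difference by $\pm z_i$. Thus $z_i\in U$.

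Mirroring $\Pi_a$ and applying coherence to $\bar x$ and $y$ gives $\lambda_a+\rho_a-p(x)-p(y)\in U$. Adding $p(x)-p(y)$ shows that $(\lambda_a+\rho_a)/2$ lies in $p(y)+U$, the affine hull of the values on $D$. By affine independence, both $\lambda_a$ and $\rho_a$ are values on $D$. Thus $z_a\in U$, and symmetrically $z_b\in U$.

Reordering changes $p(x)-p(o)$ by a combination of the $z_i$, all of which lie in $U$. By Lemma 6, the mark still has a witness. ∎

To *refine* the theta, we stretch the pipe between its poles along the set $S$ from Lemma 14. We then split the atom at the two new edges, which form a cut with connected sides. This gives two atoms of the same shape, with $|S|+1$ and $k-|S|+1$ paths. Each of them is a theta or has maximum degree 3.

Since the paths can be reordered freely, the new system has an embedding, so it is again a marked system. Its good embeddings yield good embeddings of the old one. If the old system is regular for $o$ and has a good embedding for $o$, then the same holds for the new one. Finally, the sum of $k-3$ over all thetas decreases by one.

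### 4.4 The Algorithm

**Lemma 15.** *Suppose that all atoms of a marked system are connected and have maximum degree at most 3. Given a dart $o$, one can find a good embedding for $o$, or decide that none exists, in polynomial time.*

*Proof.* Introduce a bit for the rotation of each degree-3 vertex. By Proposition 1(b), planarity of the atoms is a linear system over $\mathbb F_2$. Each pipe of degree 3 adds one equation.

Let $d_1,d_2,d_3$ be the darts leaving a vertex of degree 3. Let $\xi=0$ if this is their counterclockwise order, and $\xi=1$ otherwise. Then

$$p(d_2)-p(d_1)=z(d_2)+\xi\, z(d_3).$$

The difference of the values does not depend on the embedding for two darts leaving a vertex of degree 2, for $d$ and $\bar d$, and for consecutive darts of a wire. Any two darts are linked by a sequence of such steps, since the atoms and $X(\mathcal S)$ are connected. So, modulo 2, each difference $p(x)-p(o)$ is an explicit affine function of the bits. By Lemma 6, each mark becomes a set of linear equations. We solve the whole system by Gaussian elimination. ∎

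**Theorem 16.** *uCLP can be solved in polynomial time. For a yes-instance, the algorithm returns a plane embedding that is both level planar and clustered planar.*

*Proof.* Construct $\mathcal S_0$, and reject if it has no embedding [3]. For a marked system $\mathcal S$, we recursively compute a set $R(\mathcal S)$ of darts with two properties:

- **Soundness.** For each $o\in R(\mathcal S)$, we obtain a good embedding for $o$.
- **Completeness.** If $\mathcal S$ is regular for $o$ and has a good embedding for $o$, then $o\in R(\mathcal S)$.

The recursion uses the first of the following steps that applies.

1. If an atom is disconnected, form $\mathcal S_1,\dots,\mathcal S_s$ as in Section 4.2 and compute each $R(\mathcal S_i)$ once. Return the union of the sets $R(\mathcal S_r)$ over all $r$ such that $R(\mathcal S_j)$ contains a dart of $Y_j$ for every $j\ne r$. Both properties follow from Lemma 11.
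2. If there is an open pipe, apply Lemma 8 and recurse. Return the darts whose copies are returned. Both properties hold because the modification is faithful.
3. Otherwise, every vertex of degree at least 4 is a pole of a theta. For each dart $o$ separately, refine thetas until none is left, and apply Lemma 15. Return the darts for which this succeeds. Both properties follow from Lemmas 14 and 15.

By Lemma 7, the input is a yes-instance if and only if $R(\mathcal S_0)$ contains the chosen dart of $e_\infty$. In that case, the good embedding yields the required plane embedding of $G$.

It remains to bound the running time. Let $m$ be the number of edges of $\mathcal S_0$. Its total weight is $O(m)$. Step 1 partitions the edges and the weight among the new systems, and Step 2 decreases the weight. Hence Step 2 is applied $O(m)$ times in the whole recursion, and $O(m^2)$ edges are created in total. This also bounds the number of applications of Steps 1 and 3.

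The number of marks in a system never increases, and there are polynomially many intervals and cycles in $\mathcal C$. Each flow is a difference of two vectors of winding numbers of simple cycles, so its entries are bounded. In Step 3, the number of refinements for each dart is linear in the size of the system. All steps therefore take polynomial time. ∎

## 5 Conclusion

We have shown that a drawing that is both level planar and clustered planar can be tested for in polynomial time, which answers the question of Fink et al. [11]. Together with [2, 11, 12], this settles the complexity of all three variants of Clustered Level Planarity: the convex and the monotone variant are NP-complete, and the unrestricted variant is in P.

We have not tried to optimize the running time. Steps 1 and 3 consider every dart as a candidate for the outer face, and the cycle bases of different levels are stored separately. Can uCLP be solved as fast as Clustered Planarity? Moreover, the levels enter Section 4 only through the hulls of intervals, property (M2), and regularity. It would be interesting to know which other restrictions on the nesting of components have these properties.
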